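\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{discussion}[theorem]{Discussion}
\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}

\title[Computational Concentration Beyond Product Spaces]{Computational Concentration of Measure\\ Beyond Product Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a concentrated metric probability space, most points are close to any given set of non-negligible measure. We study when a close point of the set can be found with polynomially many membership queries. We prove that this is possible whenever the measure is reversible for a Markov chain that can be sampled, has steps of length at most one, and has a spectral gap $\lambda$ that is at least inverse polynomial. For every set of measure at least $\delta$, our procedure finds, with probability at least $1-\delta$, a point of the set within distance
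\[
O\big(\lambda^{-1/2}\log(1/\delta)\big)
\]
of a random input. This is the order given by the Gromov--Milman and Alon--Milman inequalities. Under a modified logarithmic Sobolev inequality, the same procedure attains the Gaussian rate. On closed manifolds of non-negative Ricci curvature, it attains the concentration radius up to a universal factor. We also show that concentration alone does not suffice: there is a normal L\'evy family in which $e^n$ queries do not allow one to improve on the diameter. For general finite spaces, the worst loss caused by allowing only polynomially many queries lies between two powers of the logarithm of the cardinality.

\medskip
\noindent\emph{MSC2020 subject classifications.} Primary 60E15, 60J10; secondary 68W20, 68Q17, 58J65.
\end{abstract}

\maketitle

\section{Introduction}

Concentration inequalities assert that a typical point has a close neighbor in every sufficiently large set. They do not say how to find that neighbor. The distinction matters in learning theory. If the data come from a normal L\'evy family, concentration forces every classifier with non-negligible error to have adversarial examples \cite{MDM}, but an attacker still has to compute them. This led Mahloujifar and Mahmoody \cite{MM} to introduce \emph{computational concentration of measure}: given a random point and a membership oracle for the set, one must find a close point of the set in polynomial time. They proved a first result for product measures. Here we address the question of how far the phenomenon extends among L\'evy families.

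Let $(\Omega,d,\mu)$ be a metric probability space, and let $K$ be a $\mu$-reversible Markov kernel whose steps have length at most $\sigma$. For $A\subseteq\Omega$ and $s\in(0,1]$, consider the discounted hitting probability $g(x)=\E_x[(1+s)^{-\tau_A}]$ of the $K$-chain. We construct a procedure that turns an input $X_0\sim\mu$ into an output $Y$ with
\begin{equation}\label{eq-intro}
\P\Big(Y\in A,\ d(X_0,Y)\le \frac{30\,\sigma}{\sqrt s}\log\frac1\eps\Big)\ \ge\ \mu(g\ge\eps)-4\eps .
\end{equation}
It uses only samples from $K$ and membership queries, and their expected number is polynomial in $1/s$ and $1/\eps$. Thus, if the chain can reach $A$ in about $1/s$ steps, the procedure reaches $A$ while moving a distance of order $\sigma/\sqrt s$, up to the logarithmic factor. The square root is essential. On the discrete cube, for example, running the chain until it hits $A$ can change a constant fraction of the coordinates. Theorem~\ref{thm-main} proves \eqref{eq-intro} under a weaker condition on the steps, which also covers heat kernels.

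The closest earlier results rest on a product structure. Etesami, Mahloujifar and Mahmoody \cite{EMM} obtained the optimal order for product measures under the Hamming distance, and left the treatment of further spaces for future work. Their theorem also applies to dependent processes, but there an intervention affects the later coordinates, so it does not bound the distance from a given input. Beigi, Etesami, Mahmoody and Najafi \cite{BEMN} gave a transport algorithm for product measures with additive costs. This settled the Gaussian measure under the Euclidean distance and, by reduction, the solid cube and the sphere. All of these algorithms process one coordinate at a time. Estimate \eqref{eq-intro} requires neither coordinates nor any convexity or curvature assumption.

\subsubsection*{Proof sketch}
The procedure is a randomized ascent on $g$. At $x$, it proposes $y\sim K(x,\cdot)$ and accepts with probability $(\hat g(y)-\hat g(x))_+$, where $\hat g$ is an unbiased Monte Carlo estimate of $g$. The net flux between two points is then exactly the increment of $g$. Since $Kg-g=sg$ outside $A$, the ascent expands the measure $\mu$ there at rate $sg$, and so it cannot avoid $A$ for long. An exponential supermartingale bounds the displacement by the elapsed time and the total increase of $\log(g+\eps)$.

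Section~\ref{sec-app} treats three classes of spaces.

\subsubsection*{Functional inequalities}
A spectral gap gives exponential concentration \cite{GM,AM}, and a modified logarithmic Sobolev inequality gives Gaussian concentration \cite{BT}. Theorem~\ref{thm-functional} provides algorithmic versions of both implications. It applies, for instance, to bases of matroids and to Ising models at high temperature.

\subsubsection*{Non-negative curvature}
On a closed manifold with non-negative Ricci curvature, Theorem~\ref{thm-ricci} shows that every concentration inequality has an algorithmic version, with the radius multiplied by a universal constant. This covers the orthogonal and unitary groups and the Grassmannians.

\subsubsection*{Arbitrary spaces}
Without further structure, the answer is negative. Theorem~\ref{thm-lower} constructs a normal L\'evy family of diameter at most one on strings of polynomial length. In this family, almost all points are within distance $1/n$ of any large set, yet $e^n$ queries do not suffice to find a point at distance less than one with probability above $2/3$. The lower bounds in \cite{EMM} concern restricted algorithms, such as non-adaptive ones, whereas this one holds for all algorithms. In the other direction, Theorem~\ref{thm-upper} shows that in a finite space polynomially many queries never lose more than a factor of order $\sqrt{\log|\Omega|}$, for a fixed error probability.

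\medskip
Section~\ref{sec-main} describes the procedure and states its guarantee. The applications follow in Section~\ref{sec-app}, and the guarantee is proved in Section~\ref{sec-proof}. A known reverse hypercontractive estimate, which we use twice, is recalled with its proof in the appendix.

\section{A search procedure for reversible Markov chains}\label{sec-main}

\subsection{Setup}
Let $(\Omega,d)$ be a complete separable metric space with a Borel probability measure $\mu$. All sets and functions are Borel, and $u_+:=\max\{u,0\}$. For $r>0$, put
\[
A^r:=\{x: d(x,A)<r\},\qquad
\alpha(r):=\sup\{1-\mu(A^r):\mu(A)\ge1/2\}.
\]
A sequence of such spaces is a \emph{normal L\'evy family} if $\alpha_n(r)\le C_1e^{-C_2nr^2}$ for constants $C_1,C_2>0$; see \cite{MS}. We will use the standard implication
\begin{equation}\label{eq-two-sets}
\alpha(r)<\delta\le\mu(B)\quad\Longrightarrow\quad \mu(B^{2r})>1-\delta .
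\end{equation}
To check it, note that the $r$-neighborhood of $\Omega\setminus B^r$ misses $B$. This forces $\mu(B^r)>1/2$, and $(B^r)^r\subseteq B^{2r}$.

A \emph{search procedure} is a randomized algorithm that receives $X_0\sim\mu$, adaptively asks whether points of its choice belong to $A$, and returns a point $Y$. We say that it \emph{finds $A$ within radius $r$ with error $\delta$} if
\[
\P\big(Y\in A,\ d(X_0,Y)\le r\big)\ge1-\delta .
\]

Let $K$ be a Markov kernel for which $\mu(dx)K(x,dy)$ is symmetric. Write $P_t:=e^{t(K-I)}$ and
\[
\cE(f,h):=\frac12\iint\big(f(x)-f(y)\big)\big(h(x)-h(y)\big)K(x,dy)\,\mu(dx).
\]
The \emph{cost} of a procedure with access to $K$ is the expected total number of membership queries and samples from the measures $K(x,\cdot)$.

\subsection{The procedure and its guarantee}
Fix $s\in(0,1]$ and $\eps\in(0,1/2]$, and set
\[
L:=\log\frac1\eps,\qquad M:=\Big\lceil\frac{8L}{s\eps}\Big\rceil,\qquad N:=\Big\lceil\frac{M}{\eps^2}\Big\rceil .
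\]
A \emph{trial} from $x$ runs as follows. If the current point is in $A$, return $1$. Otherwise, return $0$ with probability $s/(1+s)$, and with the remaining probability take a step of $K$ and repeat. The mean of a trial is
\[
g(x):=\E_x\big[(1+s)^{-\tau_A}\big],
\]
where $\tau_A\in\{0,1,\dots,\infty\}$ is the first time the $K$-chain is in $A$. By the Markov property,
\begin{equation}\label{eq-g}
g=1\ \text{ on }A,\qquad Kg-g=sg\ \text{ on }A^c .
\end{equation}

The \emph{ascent with parameters $(s,\eps)$} performs $M$ rounds. Given $X_j=x$, it
\begin{enumerate}
\item samples $y\sim K(x,\cdot)$;
\item computes the averages $\hat g(x)$ and $\hat g(y)$ of $N$ fresh trials from $x$ and from $y$;
\item sets $X_{j+1}:=y$ with probability $(\hat g(y)-\hat g(x))_+$, and $X_{j+1}:=x$ otherwise.
\end{enumerate}
The output is $X_M$. A trial makes at most $1+1/s$ queries on average, so the cost is
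\begin{equation}\label{eq-cost}
O(MN/s)=O\big(L^2s^{-3}\eps^{-4}\big).
\end{equation}

The ascent never evaluates the metric. We can therefore measure its displacement by any function that is compatible with the steps of $K$.

\begin{theorem}\label{thm-main}
Let $c\colon\Omega\times\Omega\to[0,\infty)$ satisfy $c(z,z)=0$ for all $z$, and let $\sigma>0$ be such that
\begin{equation}\label{eq-step}
\int\exp\Big(\frac{(c(z,y)-c(z,x))_+}{\sigma}\Big)K(x,dy)\le e
\qquad\text{for all }x,z\in\Omega .
\end{equation}
Then, for every set $A$, the ascent started from $X_0\sim\mu$ satisfies
\[
\P\Big(X_M\in A,\ c(X_0,X_M)\le\frac{30\,\sigma L}{\sqrt s}\Big)\ \ge\ \mu(g\ge\eps)-4\eps .
\]
\end{theorem}

The proof occupies Section~\ref{sec-proof}. If the steps of $K$ have length at most $\sigma$, then \eqref{eq-step} holds with $c=d$, and we obtain \eqref{eq-intro}. To apply the theorem, one needs a lower bound on $g$. We will use
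\begin{equation}\label{eq-g-lower}
g\ge e^{-sj}K^j\1_A\quad(j\in\mathbb N),\qquad g\ge e^{-st}P_t\1_A\quad(t\ge0).
\end{equation}
The first bound is immediate from the definition. For the second, let $\tau'_A$ be the hitting time of the continuous-time chain. It is a sum of $\tau_A$ independent standard exponential variables, so $g(x)=\E_x[e^{-s\tau'_A}]\ge e^{-st}\,\P_x(\tau'_A\le t)$.

\begin{discussion}
The Carne--Varopoulos bound \cite{Carne,Var} shows that a reversible chain is unlikely to reach a prescribed set of comparable measure in $t$ steps unless that set is at distance $O(\sqrt t)$. Theorem~\ref{thm-main} may be read as a constructive form of this principle. Our displacement estimate uses exponential weights, as does Davies' approach to such bounds \cite{Davies}.

Several other ingredients have precedents. In gravitational allocation, the travel time of a gradient flow is controlled through its divergence \cite{NSV,HPZ}, and Lemma~\ref{lem-clock} is a discrete counterpart of that argument. Transport along the gradient of a semigroup is the basis of the Otto--Villani theorem \cite{OV}. The logarithm of an estimated success probability serves as a potential in \cite{EMM}. Unbiased estimates are used to preserve an exact balance relation in pseudo-marginal Monte Carlo \cite{AR}. In our setting the preserved relation is \eqref{eq-flux}. It allows us to analyze the noisy procedure directly, without any stability estimate for an ideal flow.
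\end{discussion}

\section{Applications to L\'evy families}\label{sec-app}

In this section, $\delta\in(0,1/4]$ and $\ell:=\log(1/\delta)\ge1$. We have not tried to optimize the constants or the exponents in the costs.

\subsection{Poincar\'e and modified logarithmic Sobolev inequalities}
We say that $K$ has spectral gap at least $\lambda$ if $\lambda\Var_\mu(f)\le\cE(f,f)$ for all $f\in L^2(\mu)$. It satisfies a modified logarithmic Sobolev inequality with constant $\rho>0$ if
\begin{equation}\label{eq-mlsi}
\rho\Ent_\mu(f)\le\cE(f,\log f)
\end{equation}
for all bounded $f$ with $\inf f>0$. Here $\Ent_\mu(f):=\int f\log\big(f/\!\int f\,d\mu\big)\,d\mu$.

\begin{theorem}\label{thm-functional}
Suppose that \eqref{eq-step} holds with $c=d$, and let $\mu(A)\ge\delta$.

\noindent\textup{(a)} If $K$ has spectral gap at least $\lambda\in(0,1]$, then the ascent with parameters $(\lambda,\delta^4)$ finds $A$ with error $\delta$ within radius
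\[
120\,\sigma\,\frac{\ell}{\sqrt\lambda}.
\]
Its cost is $O(\ell^2\lambda^{-3}\delta^{-16})$.

\noindent\textup{(b)} If \eqref{eq-mlsi} holds with $\rho\in(0,1]$, then the ascent with parameters $(\min\{1,\rho\ell\},\delta^6)$ finds $A$ with error $\delta$ within radius
\[
180\,\sigma\max\big\{\sqrt{\ell/\rho},\ \ell\big\}.
\]
Its cost is $O(\ell^2\rho^{-3}\delta^{-24})$.
\end{theorem}

\begin{proof}
(a) Put $a:=\mu(A)$ and $t:=2\ell/\lambda$. Then $\Var_\mu(P_t\1_A)\le e^{-2\lambda t}a=\delta^4a$. By Chebyshev's inequality, $P_t\1_A\ge a/2$ outside a set of measure at most $4\delta^4/a\le4\delta^3$. Off this set, \eqref{eq-g-lower} gives $g\ge\delta^2a/2\ge\delta^4$. Theorem~\ref{thm-main} with $L=4\ell$ yields the stated radius, and the error is at most $4\delta^3+4\delta^4\le\delta$.

(b) Put $t:=(\log4)/\rho$ and $B:=\{P_t\1_A<\delta^4\}$. Lemma~\ref{lem-rh} applies with $p=1/2$ and gives
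\[
\delta^4\mu(B)\ge\int_BP_t\1_A\,d\mu\ge\delta^2\mu(B)^2 .
\]
Hence $\mu(B)\le\delta^2$. Since $st\le\ell\log4\le2\ell$, we have $g\ge\delta^6$ on $B^c$. Theorem~\ref{thm-main} with $L=6\ell$ yields the stated radius, and the error is at most $\delta^2+4\delta^6\le\delta$. Both costs follow from \eqref{eq-cost}.
\end{proof}

\begin{remark}
Inequality \eqref{eq-mlsi} holds with $\rho$ of order $1/n$ for the following chains, each of which has steps of bounded Hamming length:
\begin{itemize}
\item random transpositions on the symmetric group $S_n$ \cite{GQ};
\item the bases-exchange walk of any matroid of rank $n$ \cite{CGM};
\item Glauber dynamics for $\mu(x)\propto\exp(\frac12\langle x,Jx\rangle+\langle h,x\rangle)$ on $\{\pm1\}^n$, where $0\preceq J\preceq(1-\kappa)I$ for a fixed $\kappa>0$ \cite{AJKPV}.
\end{itemize}
In these spaces, part (b) finds any set of measure at least $\delta$ within Hamming distance $O(\sqrt{n\log(1/\delta)})$, in expected time polynomial in $n$ and $1/\delta$. For matroids we assume an independence oracle. The second term of the maximum plays no role, because the diameter is $O(n)$.
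\end{remark}

\subsection{Manifolds of non-negative Ricci curvature}
Let $\Omega$ be a closed connected Riemannian manifold of dimension $n$ with non-negative Ricci curvature. Let $d$ be the geodesic distance, $\mu$ the normalized volume, and $H_t:=e^{t\Delta}$ the heat semigroup. We need three known estimates. For $t>0$, $\beta\in\mathbb R$, all $1$-Lipschitz $\phi$ and all bounded $f\ge0$,
\begin{align}
H_te^{\beta\phi}&\le\exp\big(\beta H_t\phi+\beta^2t\big),\label{eq-H1}\\
H_t\big[d(z,\cdot)^2\big]&\le d(z,\cdot)^2+2nt,\label{eq-H2}\\
\big(H_tf(y)\big)^2&\le H_t(f^2)(x)\,e^{d(x,y)^2/(2t)}.\label{eq-H3}
\end{align}
The first follows from the local logarithmic Sobolev inequality by Herbst's argument \cite[Sections~5.4--5.5]{BGL}. The second is the integrated form of the Laplacian comparison $\Delta d(z,\cdot)^2\le2n$, which holds in the sense of distributions. The third is Wang's Harnack inequality \cite{Wang}. Using curvature to convert concentration into semigroup estimates is an idea from \cite{Wang,EMilman}.

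\begin{theorem}\label{thm-ricci}
Suppose that $\alpha(r)<\delta$. There is a search procedure that finds every set $A$ with $\mu(A)\ge2\delta$ within radius $451r$ with error $2\delta$. On average it uses $O(\ell^2n^6\delta^{-20})$ membership queries and samples from the heat kernel.
\end{theorem}

\begin{proof}
We run the ascent with
\[
j:=\lceil n^2\ell\rceil,\qquad \eta:=\frac{r^2}{j\ell},\qquad K:=H_\eta,\qquad s:=\frac{\ell}{j},\qquad \eps:=\delta^5 .
\]

\emph{Step 1.} We verify \eqref{eq-step}. The function $\phi_z:=(d(z,\cdot)^2+r^2)^{1/2}$ is $1$-Lipschitz and at least $r$. By Jensen's inequality, \eqref{eq-H2} and $\sqrt\eta\le r/n$,
\[
K\phi_z\le(\phi_z^2+2n\eta)^{1/2}\le\phi_z+\frac{n\eta}{r}\le\phi_z+\sqrt\eta .
\]
Put $c(z,x):=\phi_z(x)-r$ and $\sigma:=3\sqrt\eta$. By \eqref{eq-H1} and $e^{u_+}\le1+e^u$, the integral in \eqref{eq-step} is at most $1+e^{1/3+1/9}<e$.

\emph{Step 2.} We bound $g$ from below. Let $t:=j\eta=r^2/\ell$ and $B:=\{H_t\1_A\ge\delta\}$. Since $2\delta\le\int H_t\1_A\,d\mu\le\mu(B)+\delta$, implication \eqref{eq-two-sets} gives $\mu(B^{2r})>1-\delta$. On $B^{2r}$, inequality \eqref{eq-H3} gives $H_t\1_A\ge\delta^2e^{-2r^2/t}=\delta^4$. By \eqref{eq-g-lower}, $g\ge e^{-sj}\delta^4=\eps$ on this set.

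By Theorem~\ref{thm-main}, with probability at least $1-\delta-4\delta^5\ge1-2\delta$, the output lies in $A$ and
\[
d(X_0,X_M)\le r+c(X_0,X_M)\le r+450\sqrt{\ell j\eta}=451r .
\]
Finally, $1/s\le2n^2$, so the cost follows from \eqref{eq-cost}.
\end{proof}

For example, $SO(n)$ with the Riemannian metric induced by the Hilbert--Schmidt norm has non-negative curvature and forms a normal L\'evy family \cite{GM,MS}. There the theorem gives the radius $O(\sqrt{\log(1/\delta)/n})$.

\subsection{Arbitrary finite spaces}
We now count membership queries only. A procedure may depend on the space and may use unlimited computation between queries.

The upper bound uses a theorem of Kwok, Lau and Tung \cite{KLT}, which extends work of Olesker-Taylor and Zanetti \cite{OZ}. Consider a finite graph on $V$, $|V|\ge2$, with a probability measure $\pi$ of full support. Suppose that the outer vertex boundary of every $T$ with $\pi(T)\le1/2$ has measure at least $\psi\,\pi(T)$, where $\psi\le1$. Then there is a $\pi$-reversible kernel, supported on the edges and loops, whose spectral gap is at least a universal constant times $\psi^2/\log|V|$.

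\begin{theorem}\label{thm-upper}
Let $\Omega$ be finite with $|\Omega|\ge2$, let $\mu$ have full support, and suppose that $\alpha(r)<\delta\le1/8$. There is a search procedure that finds every set $A$ with $\mu(A)\ge2\delta$ with error $2\delta$ within radius
\[
Cr\ell\sqrt{\log|\Omega|},
\]
where $C$ is universal. Its expected number of queries is polynomial in $\log|\Omega|$ and $1/\delta$.
\end{theorem}

\begin{proof}
Join distinct points at distance less than $2r$, and write $\partial T:=T^{2r}\setminus T$. Let $S$ be maximal under inclusion among the sets with $\mu(S)\le1/2$ and $\mu(\partial S)\le\mu(S)/4$. Since $\mu(S^{2r})\le5/8$, implication \eqref{eq-two-sets} shows that $\mu(S)<\delta$.

Let $T\subseteq S^c$ be non-empty with $\mu(T)\le1/2$. If $\mu(T)<\delta$, then the maximality of $S$ and the inclusion $\partial(S\cup T)\subseteq\partial S\cup(\partial T\setminus S)$ give $\mu(\partial T\setminus S)\ge\mu(T)/4$. If $\mu(T)\ge\delta$, then \eqref{eq-two-sets} gives $\mu(\partial T\setminus S)\ge1/2-2\delta\ge1/4$. Thus the graph induced on $S^c$, with $\pi:=\mu(\,\cdot\mid S^c)$, satisfies the expansion hypothesis with $\psi=1/4$.

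We have $\pi(A)\ge\delta$. If $S^c$ is a single point, it belongs to $A$, and we return the input. Otherwise, the quoted theorem provides a $\pi$-reversible kernel with steps shorter than $2r$ and spectral gap at least a constant times $1/\log|\Omega|$. Apply Theorem~\ref{thm-functional}(a) to inputs in $S^c$, and count inputs in $S$ as errors.
\end{proof}

The next theorem shows that some power of $\log|\Omega|$ is necessary. The construction is a sparse random subgraph of a noise graph. Noise graphs were used to separate vertex expansion from the spectral gap in \cite{LRV}.

\begin{theorem}\label{thm-lower}
For every sufficiently large $n$ there is a metric $d\le1$ on $\Omega=\{0,1\}^{900n^{18}}$ with the following properties, where $\mu$ is the uniform measure.

\noindent\textup{(a)} If $\mu(A)\ge e^{-n}$, then $\mu\{x:d(x,A)>1/n\}\le e^{-n}$. In particular, $\alpha(r)\le e^{-nr^2}$ for all $r>0$.

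\noindent\textup{(b)} For every search procedure that makes at most $e^n$ queries, there is a set $A$ with $\mu(A)\ge1/3$ such that
\[
\P\big(Y\in A,\ d(X_0,Y)<1\big)\le\frac23 .
\]
\end{theorem}

\begin{proof}
Set
\[
b:=n^4,\qquad m:=30nb^2,\qquad D:=2^m,\qquad k:=\frac{2m}{b}=60nb,\qquad \Lambda:=e^{9nb},
\]
and identify $\Omega$ with $\{1,\dots,D\}^m$. A \emph{symbol} is a pair $(i,v)$ with $1\le i\le m$ and $1\le v\le D$. The symbols of a point $x$ are the $m$ pairs $(i,x_i)$. We use the Chernoff bound in the following form: a binomial variable with mean at most $u$ exceeds $2u$ with probability at most $e^{-u/3}$.

\smallskip
\emph{Step 1.} We construct the metric. Let $K$ resample one uniformly chosen coordinate. Tensorization of entropy and the inequality $\Ent(f)\le\Cov(f,\log f)$ give \eqref{eq-mlsi} with $\rho=1/m$. The kernel $P_{m/b}$ resamples the coordinates independently, each with probability $1-e^{-1/b}\le1/b$. Define $R(x,y):=P_{m/b}(x,y)$ if $x$ and $y$ differ in at least one and at most $k$ coordinates, and $R(x,y):=0$ otherwise. Then $R$ is symmetric, its row sums are at most one, and
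\begin{equation}\label{eq-symbol}
\sum_{y:\,y_i=v}R(x,y)\le\frac1D\qquad\text{whenever }v\ne x_i .
\end{equation}
In particular, $\Lambda R\le1$. Form a random graph on $\Omega$ by including each edge $\{x,y\}$ independently with probability $\Lambda R(x,y)$. Let $\dist$ be the graph distance, and put $d:=\min\{1,\dist/n\}$.

Let $A,B$ be disjoint sets of measure at least $e^{-n}$. Apply Lemma~\ref{lem-rh}, in which $p=1-e^{-1/(2b)}\ge1/(4b)$, and subtract the probability that more than $k$ coordinates are resampled. This gives
\[
\frac1{|\Omega|}\sum_{x\in B,\,y\in A}R(x,y)\ge e^{-8nb}-e^{-10nb}\ge\frac12e^{-8nb}.
\]
The probability that no edge joins $A$ to $B$ is therefore at most $\exp(-|\Omega|e^{nb}/2)$. There are at most $3^{|\Omega|}$ such pairs. With probability $1-o(1)$, all of them are joined by an edge, and then the first assertion of (a) holds. The bound on $\alpha$ follows from $\alpha(r)\le1/2$ for $r\le1/n$, from $\alpha(r)\le e^{-n}$ for $1/n<r\le1$, and from $\alpha(r)=0$ for $r>1$.

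\smallskip
\emph{Step 2.} We show that, near most vertices, different edges introduce different symbols. Fix $x\in\Omega$. Call an oriented edge $(u,w)$ \emph{outward} if $\dist(x,w)=\dist(x,u)+1\le n$. The \emph{block} of an oriented edge $(u,w)$ is $\{(i,w_i):w_i\ne u_i\}$, a set of at most $k$ symbols. Call $x$ \emph{clean} if the blocks of the outward edges are pairwise disjoint and contain no symbol of $x$.

Explore the graph from $x$ by breadth-first search, processing the vertices at distance less than $n$. When $u$ is processed, reveal the pairs $\{u,w\}$ for which $w$ has not been processed. This reveals all outward edges from $u$. Suppose that at most $V:=\Lambda^{n+1}$ vertices have been discovered so far. By \eqref{eq-symbol}, the conditional probability that the block of a new edge contains a symbol of a previously discovered vertex is at most $mV\Lambda/D$. The conditional probability that the blocks of two new edges intersect is at most $mD(\Lambda/D)^2$. If neither event ever occurs, then $x$ is clean.

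The expected number of self-avoiding paths of length $j$ from $x$ is at most $\Lambda^j$. Hence the ball of radius $n$ has more than $V$ vertices with probability at most $2/\Lambda$. Altogether,
\[
\P(x\text{ is not clean})\le\frac2\Lambda+\frac{mV(V\Lambda+\Lambda^2)}{D}=o(1),
\]
because $\log V=O(n^6)$, whereas $\log D$ is of order $n^9$. By Markov's inequality, we can fix a graph for which (a) holds and a fraction $1-o(1)$ of the vertices is clean.

\smallskip
\emph{Step 3.} We choose a random target. Attach to the symbols independent Bernoulli variables $\xi_{i,v}$ of mean $1/b$, and put
\[
Z(y):=\sum_{i=1}^m\xi_{i,y_i},\qquad A:=\{y:Z(y)\ge m/b\}.
\]
For fixed $y$, the variable $Z(y)$ is binomial with mean $m/b$ and standard deviation of order $n^{5/2}$. By the central limit theorem, $\E\mu(A)\to1/2$. Two independent uniform points share a symbol with probability at most $m/D$, so $\Var\mu(A)\le m/D$. Thus $\mu(A)\ge1/3$ with probability $1-o(1)$.

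\smallskip
\emph{Step 4.} We bound the success probability. Fix a clean input $x$ and the internal randomness of the procedure. Reveal in advance all variables $\xi_{i,v}$ that lie in no outward block. Whenever the procedure queries or outputs a point, reveal, one after another, all unrevealed outward blocks that contain a symbol of that point. This determines the answer to each query. Since the blocks are disjoint, at most $m(e^n+1)$ of them are revealed.

Each block is selected on the basis of previously revealed variables. Conditionally on those, its sum is binomial with mean at most $k/b=60n$. Hence, with probability at least $1-m(e^n+1)e^{-20n}=1-o(1)$, every revealed block has sum at most $120n$.

Suppose that this event occurs and that $d(x,Y)<1$. A shortest path from $x$ to $Y$ consists of fewer than $n$ edges, all of them outward. A symbol $(i,Y_i)$ with $Y_i\neq x_i$ belongs to the block of the last edge of this path that changes coordinate $i$, and that block has been revealed. Therefore $Z(Y)\le Z(x)+120n^2$. Since $n^2=o(n^{5/2})$,
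\[
\P\big(Y\in A,\ d(x,Y)<1\big)\le\P\big(Z(x)\ge m/b-120n^2\big)+o(1)=\frac12+o(1).
\]
The error terms do not depend on $x$ or on the procedure. We average over the input and the internal randomness. In view of Step~3, some realization of $A$ satisfies (b).
\end{proof}

\begin{remark}
For a fixed small $\delta$, Theorems~\ref{thm-upper} and~\ref{thm-lower} place the worst loss in the radius between constant multiples of $(\log|\Omega|)^{1/18}$ and $(\log|\Omega|)^{1/2}$. We do not know the optimal exponent. The metric in Theorem~\ref{thm-lower} is not explicit, but the lower bound holds even for procedures that know it completely.
\end{remark}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

We first compute how the ascent acts on $\mu$ and deduce that it reaches $A$ in time. We then control its displacement and combine the two estimates.

\subsection{The net flux and the time spent outside $A$}
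Let $J(x,y):=\E[(\hat g(y)-\hat g(x))_+]$ be the probability that the proposal $y$ is accepted at $x$. The ascent is a Markov chain with transition operator
\[
Qf(x)=f(x)+\int J(x,y)\big(f(y)-f(x)\big)K(x,dy).
\]
We let it run for infinitely many rounds. In this section, $\E_x$ refers to the $Q$-chain started at $x$. For $x\in A$ we have $\hat g(x)=1$ and hence $J(x,\cdot)=0$, so every point of $A$ is absorbing.

\begin{lemma}\label{lem-flux}
For all $x,y\in\Omega$,
\begin{equation}\label{eq-flux}
J(x,y)-J(y,x)=g(y)-g(x),\qquad J(x,y)J(y,x)\le\frac1{8N}.
\end{equation}
Moreover, every bounded function $f$ that vanishes on $A$ satisfies
\begin{equation}\label{eq-div}
\int(Qf-f)\,d\mu=-s\int fg\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
Let $U:=\hat g(y)-\hat g(x)$. Then $J(x,y)=\E U_+$ and $J(y,x)=\E(-U)_+$. Their difference is $\E U=g(y)-g(x)$, and their product is
\[
\frac14\big((\E|U|)^2-(\E U)^2\big)\le\frac14\Var U\le\frac1{8N}.
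\]
By reversibility and the first identity,
\[
\int(Qf-f)\,d\mu=\iint f(x)\big(J(y,x)-J(x,y)\big)K(x,dy)\,\mu(dx)=\int f\,(g-Kg)\,d\mu .
\]
Now \eqref{eq-div} follows from \eqref{eq-g}.
\end{proof}

By \eqref{eq-div}, one round reduces the mass at $x\notin A$ by the fraction $sg(x)$. We therefore measure time by
\[
T:=\sum_{j\ge0}g(X_j)\1_{A^c}(X_j).
\]

\begin{lemma}\label{lem-clock}
We have $\displaystyle\int_{A^c}g(x)\,\E_x\big[e^{sT/2}\big]\,\mu(dx)\le2$.
\end{lemma}

\begin{proof}
Put $h:=\frac s2\,g\1_{A^c}\le\frac12$ and
\[
u_j(x):=\E_x\Big[\prod_{i<j}\big(1-h(X_i)\big)^{-1}\Big].
\]
Then $1\le u_j\le2^j$, and $u_j=1$ on $A$. The Markov property gives $Qu_j=(1-h)u_{j+1}\ge(1-h)u_j$. Applying \eqref{eq-div} to $u_j-1$, we obtain
\[
-\int hu_j\,d\mu\le\int(Qu_j-u_j)\,d\mu=-2\int h\,(u_j-1)\,d\mu .
\]
Thus $\int hu_j\,d\mu\le2\int h\,d\mu$, which implies $\int_{A^c}gu_j\,d\mu\le2$. Since $(1-h)^{-1}\ge e^h$, the claim follows by monotone convergence as $j\to\infty$.
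\end{proof}

\subsection{The displacement}
Fix $z\in\Omega$ and define
\[
G:=g+\eps,\qquad F_z(x):=\frac{\exp\big(\sqrt s\,c(z,x)/\sigma\big)}{G(x)},\qquad w:=2sG\1_{A^c}+\frac1{N\eps}.
\]

\begin{lemma}\label{lem-super}
Under \eqref{eq-step}, we have $QF_z\le e^wF_z$.
\end{lemma}

\begin{proof}
On $A$ we have $QF_z=F_z$, so let $x\notin A$. For $y\in\Omega$, abbreviate
\[
J:=J(x,y),\qquad J^*:=J(y,x),\qquad v:=\frac{(c(z,y)-c(z,x))_+}{\sigma},\qquad \beta:=e^{\sqrt s\,v},\qquad u:=\frac{J}{G(x)}.
\]
By \eqref{eq-flux}, $G(x)+J=G(y)+J^*$. Since $G\ge\eps$, it follows that
\[
\frac{G(x)}{G(y)}=\frac1{1+u}\Big(1+\frac{J^*}{G(y)}\Big)\le\frac1{1+u}+\frac{J^*}{\eps}.
\]
The inequality between the arithmetic and geometric means gives
\[
u\Big(\frac{\beta}{1+u}-1\Big)=\beta+1-\frac{\beta}{1+u}-(1+u)\le\big(\sqrt\beta-1\big)^2 .
\]
By convexity and $s\le1$, we have $(\sqrt\beta-1)^2\le s(e^{v/2}-1)^2\le s(e^v-1)$ and $\beta\le e^v$. Together with the second part of \eqref{eq-flux}, these estimates yield
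\[
J\Big(\frac{F_z(y)}{F_z(x)}-1\Big)\le J\Big(\beta\,\frac{G(x)}{G(y)}-1\Big)\le sG(x)(e^v-1)+\frac{e^v}{8N\eps}.
\]
Integrating against $K(x,dy)$ and using \eqref{eq-step}, we find
\[
\frac{QF_z(x)}{F_z(x)}\le1+(e-1)sG(x)+\frac{e}{8N\eps}\le e^{w(x)}.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}
Let $X_0\sim\mu$ and $E_0:=\{g(X_0)\ge\eps\}$. By Lemma~\ref{lem-super},
\[
W_j:=F_{X_0}(X_j)\exp\Big(-\sum_{i<j}w(X_i)\Big)
\]
is a non-negative supermartingale. On $E_0$ it starts from $W_0=1/G(X_0)\le1/(2\eps)$.

\smallskip
\emph{Step 1.} We discard three events. The first is $E_1:=E_0\cap\{T>4L/s\}$. Since $T=0$ when $X_0\in A$, Lemma~\ref{lem-clock} and Markov's inequality give
\[
\P(E_1)\le\frac{2e^{-2L}}{\eps}=2\eps .
\]
The second is
\[
E_2:=\Big\{\sum_{j<M}\big(g(X_j)-g(X_{j+1})\big)_+>\frac\eps2\Big\}.
\]
By \eqref{eq-flux}, $J(x,y)(g(x)-g(y))_+\le J(x,y)J(y,x)\le1/(8N)$. Each summand therefore has mean at most $1/(8N)$, and $\P(E_2)\le M/(4N\eps)\le\eps$. The third is $E_3:=E_0\cap\{W_M>1/(2\eps^2)\}$, and the supermartingale property gives $\P(E_3)\le\eps$.

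The event $E:=E_0\setminus(E_1\cup E_2\cup E_3)$ thus has probability at least $\mu(g\ge\eps)-4\eps$. It remains to verify both conclusions of the theorem on $E$.

\smallskip
\emph{Step 2.} On $E$ we have $g(X_j)\ge\eps/2$ for all $j\le M$. If $X_M\notin A$, then none of $X_0,\dots,X_M$ lies in $A$, and so
\[
T\ge\frac{(M+1)\eps}{2}>\frac{4L}{s}.
\]
This is impossible on $E$. Hence $X_M\in A$.

\smallskip
\emph{Step 3.} On $E$, the choice of $M$ and $N$ gives
\[
\sum_{i<M}w(X_i)\le2sT+2s\eps M+\frac{M}{N\eps}\le8L+(16L+2s\eps)+\eps\le24L+\frac32 .
\]
Since $G\le2$ and $W_M\le1/(2\eps^2)$, we conclude that
\[
\frac{\sqrt s\,c(X_0,X_M)}{\sigma}\le\log(2W_M)+24L+\frac32\le26L+\frac32\le30L,
\]
where the last inequality uses $L\ge\log2$. This proves Theorem~\ref{thm-main}.\qed

\appendix
\section{A reverse hypercontractive estimate}

The following estimate is due to Mossel, Oleszkiewicz and Sen \cite{MOS}. We include the argument in our normalization.

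\begin{lemma}\label{lem-rh}
Suppose that \eqref{eq-mlsi} holds. Let $t>0$ and $p:=1-e^{-\rho t/2}$. Then, for all sets $A$ and $B$,
\[
\int_BP_t\1_A\,d\mu\ge\big(\mu(A)\mu(B)\big)^{1/p}.
\]
\end{lemma}

\begin{proof}
Write $\|f\|_q:=(\int f^q\,d\mu)^{1/q}$, extended by continuity to $q=0$. Let $f$ be bounded with $\inf f>0$. Put $f_\tau:=P_\tau f$ and $q=q(\tau):=1-(1-p)e^{\rho\tau}<1$. Whenever $q\ne0$,
\begin{equation}\label{eq-deriv}
\frac{d}{d\tau}\log\|f_\tau\|_q=\frac1{\int f_\tau^q\,d\mu}\Big(-\cE(f_\tau^{q-1},f_\tau)-\frac{\rho(1-q)}{q^2}\Ent_\mu(f_\tau^q)\Big).
\end{equation}
Let $S(z):=\sinh(z)/z$, with $S(0):=1$. For $a=e^{u+z}$ and $b=e^{u-z}$,
\begin{align*}
-(a^{q-1}-b^{q-1})(a-b)&=4e^{qu}(1-q)z^2\,S((1-q)z)\,S(z),\\
\frac{1-q}{q^2}(a^q-b^q)(\log a^q-\log b^q)&=4e^{qu}(1-q)z^2\,S(qz).
\end{align*}
The function $S$ is at least one and increases with $|z|$, and $|q|\le\max\{1,1-q\}$. So the first expression dominates the second, and
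\[
-\cE(f_\tau^{q-1},f_\tau)\ge\frac{1-q}{q^2}\,\cE(f_\tau^q,\log f_\tau^q).
\]
By \eqref{eq-mlsi}, the derivative \eqref{eq-deriv} is non-negative. Since $q(0)=p$ and $q(t)=p':=p/(p-1)$, we obtain $\|P_tf\|_{p'}\ge\|f\|_p$. The reverse H\"older inequality then gives
\[
\int_BP_tf\,d\mu\ge\mu(B)^{1/p}\,\|P_tf\|_{p'}\ge\mu(B)^{1/p}\,\|f\|_p .
\]
Take $f=\1_A+\eta$ and let $\eta\downarrow0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} N.~Alon and V.~D. Milman. $\lambda_1$, isoperimetric inequalities for graphs, and superconcentrators. \emph{J. Combin. Theory Ser. B} 38, 1985.

\bibitem{AJKPV} N.~Anari, V.~Jain, F.~Koehler, H.~T. Pham, and T.-D. Vuong. Entropic independence: optimal mixing of down-up random walks. In \emph{STOC}, 2022.

\bibitem{AR} C.~Andrieu and G.~O. Roberts. The pseudo-marginal approach for efficient Monte Carlo computations. \emph{Ann. Statist.} 37, 2009.

\bibitem{BGL} D.~Bakry, I.~Gentil, and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

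\bibitem{BEMN} S.~Beigi, O.~Etesami, M.~Mahmoody, and A.~Najafi. New algorithmic directions in optimal transport and applications for product spaces. In \emph{ISAAC}, 2025. arXiv:2509.21502.

\bibitem{BT} S.~G. Bobkov and P.~Tetali. Modified logarithmic Sobolev inequalities in discrete settings. \emph{J. Theoret. Probab.} 19, 2006.

\bibitem{Carne} T.~K. Carne. A transmutation formula for Markov chains. \emph{Bull. Sci. Math.} 109, 1985.

\bibitem{CGM} M.~Cryan, H.~Guo, and G.~Mousa. Modified log-Sobolev inequalities for strongly log-concave distributions. \emph{Ann. Probab.} 49, 2021.

\bibitem{Davies} E.~B. Davies. Large deviations for heat kernels on graphs. \emph{J. London Math. Soc.} 47, 1993.

\bibitem{EMM} O.~Etesami, S.~Mahloujifar, and M.~Mahmoody. Computational concentration of measure: optimal bounds, reductions, and more. In \emph{SODA}, 2020. arXiv:1907.05401.

\bibitem{GQ} F.~Gao and J.~Quastel. Exponential decay of entropy in the random transposition and Bernoulli--Laplace models. \emph{Ann. Appl. Probab.} 13, 2003.

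\bibitem{GM} M.~Gromov and V.~D. Milman. A topological application of the isoperimetric inequality. \emph{Amer. J. Math.} 105, 1983.

\bibitem{HPZ} N.~Holden, Y.~Peres, and A.~Zhai. Gravitational allocation for uniform points on the sphere. \emph{Ann. Probab.} 49, 2021.

\bibitem{KLT} T.~C. Kwok, L.~C. Lau, and K.~C. Tung. Cheeger inequalities for vertex expansion and reweighted eigenvalues. In \emph{FOCS}, 2022.

\bibitem{LRV} A.~Louis, P.~Raghavendra, and S.~Vempala. The complexity of approximating vertex expansion. In \emph{FOCS}, 2013.

\bibitem{MDM} S.~Mahloujifar, D.~I. Diochnos, and M.~Mahmoody. The curse of concentration in robust learning: evasion and poisoning attacks from concentration of measure. In \emph{AAAI}, 2019.

\bibitem{MM} S.~Mahloujifar and M.~Mahmoody. Can adversarially robust learning leverage computational hardness? In \emph{ALT}, 2019. arXiv:1810.01407.

\bibitem{EMilman} E.~Milman. Isoperimetric and concentration inequalities: equivalence under curvature lower bound. \emph{Duke Math. J.} 154, 2010.

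\bibitem{MS} V.~D. Milman and G.~Schechtman. \emph{Asymptotic Theory of Finite Dimensional Normed Spaces}. Lecture Notes in Mathematics 1200, Springer, 1986.

\bibitem{MOS} E.~Mossel, K.~Oleszkiewicz, and A.~Sen. On reverse hypercontractivity. \emph{Geom. Funct. Anal.} 23, 2013.

\bibitem{NSV} F.~Nazarov, M.~Sodin, and A.~Volberg. Transportation to random zeroes by the gradient flow. \emph{Geom. Funct. Anal.} 17, 2007.

\bibitem{OZ} S.~Olesker-Taylor and L.~Zanetti. Geometric bounds on the fastest mixing Markov chain. In \emph{ITCS}, 2022.

\bibitem{OV} F.~Otto and C.~Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.} 173, 2000.

\bibitem{Var} N.~Th. Varopoulos. Long range estimates for Markov chains. \emph{Bull. Sci. Math.} 109, 1985.

\bibitem{Wang} F.-Y. Wang. Logarithmic Sobolev inequalities on noncompact Riemannian manifolds. \emph{Probab. Theory Related Fields} 109, 1997.

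\end{thebibliography}

\end{document}
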